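\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\lar}{\leftarrow}
\newcommand{\nf}{\mathit{not}\,}

\title{Strong Equivalence by Refutation:\\
Nested Expressions and Weight Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two logic programs are strongly equivalent when no set of additional
rules makes their answer sets differ. Turner, building on work of
Lifschitz, Pearce and Valverde, proved that for nested programs and for
weight constraint programs this happens exactly when the two programs
have the same SE-models. This note gives a simpler proof. The usual
argument starts from an SE-model of only one of the programs and builds,
in each of two cases, a context tailored to it. Here the context is just
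the negation of a rule, so that checking an answer set amounts to a
proof by refutation. One short lemma suffices, and there is no case
analysis. The same argument, applied to clauses, covers weight
constraint programs. As a by-product, strong equivalence of nested
programs with $m$ rules in all is settled by $m+1$ contexts that can be
read off the programs.
\end{abstract}

\section{Introduction}

Call logic programs $P$ and $Q$ ``strongly equivalent'' when there is no
program~$R$, or \emph{context}, for which the answer sets of $P\cup R$
differ from those of $Q\cup R$. This is the condition under which $Q$
may be substituted for $P$ regardless of the surrounding rules.

\citet{lpv01} proved that, for programs with nested expressions, strong
equivalence is equivalence in the logic of here-and-there.
\citet{tur01,tur03} recast their result in terms of reducts, by means of
SE-models, and in the second of these papers extended it to the weight
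constraint programs of \citet{ns00}. The substance of these theorems is
that strongly equivalent programs have the same SE-models. The standard
proof takes a pair $(X,Y)$ on which the programs disagree, distinguishes
two cases, and in each case constructs a context from the pair.

The present note follows instead a familiar argument of classical logic.
Suppose that theories $\Gamma$ and $\Delta$ remain equisatisfiable
whatever is added to them. For $\phi\in\Gamma$, the theory
$\Gamma\cup\{\neg\phi\}$ is unsatisfiable. Hence so is
$\Delta\cup\{\neg\phi\}$, and $\Delta$ entails~$\phi$. The minimality of
an answer set~$Y$ is also an unsatisfiability condition, one that
concerns the proper subsets of~$Y$. So all we need is a program that
negates a given rule on those subsets, and it turns out that two rule
schemas will do.

The proof uses nothing beyond the definitions. Programs may be infinite
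and may contain classical negation, and no new atoms are introduced.

Section~\ref{sec:lp} recalls nested programs, and
Section~\ref{sec:se-lp} proves the characterization for them.
Sections~\ref{sec:wcp} and~\ref{sec:se-wcp} do the same for weight
constraint programs. Section~\ref{sec:rel} compares the argument with
earlier ones and identifies what it owes to them.

\section{Nested Programs} \label{sec:lp}

The definitions are those of \citet{ltt99}, in the form used by
\citet{tur03}.

\subsection{Syntax}

Fix a set of atoms. A \emph{literal} is an atom $A$ or its classical
negation~$\neg A$. The \emph{formulas} are the literals, the constants
$\top$ and~$\bot$, and the expressions $\nf F$, $(F,G)$ and $(F;G)$ for
formulas $F$ and~$G$. A \emph{nested program} is any set of \emph{rules}
$F\lar G$, where the \emph{head}~$F$ and the \emph{body}~$G$ are
formulas. We abbreviate $F\lar\top$ to~$F$, so a set of literals is also
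a program.

\subsection{Semantics}

Throughout, $X$ and $Y$ range over consistent sets of literals. A
literal $L$ is true in~$X$ when $L\in X$. Truth extends to formulas and
rules by reading $\nf$, comma, semicolon and $\lar$ as Boolean negation,
conjunction, disjunction and reverse implication, with $\top$ true and
$\bot$ false. A program is true in $X$ when all its rules are. We write
$X\models E$, and say that $X$ \emph{satisfies}~$E$, when the formula,
rule or program $E$ is true in~$X$.

To form the \emph{reduct}~$E^Y$, replace each outermost subformula
$\nf F$ of~$E$ by its truth value in~$Y$, written as $\top$ or~$\bot$. A
set $Y$ is an \emph{answer set} for $P$ when $Y$ satisfies $P^Y$ and no
proper subset of $Y$ does.

Passing to the reduct changes no truth value in~$Y$, so $Y\models P^Y$
iff $Y\models P$. Also $(P\cup R)^Y=P^Y\cup R^Y$. The definition
therefore unfolds as follows.
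\begin{equation} \label{eq:as}
\parbox{0.85\textwidth}{$Y$ is an answer set for $P\cup R$ iff
$Y\models P$, $Y\models R$, and no proper subset of $Y$ satisfies both
$P^Y$ and $R^Y$.}
\end{equation}

\section{Strong Equivalence of Nested Programs} \label{sec:se-lp}

Programs with the same answer sets are called \emph{equivalent}. Nested
programs $P$ and $Q$ are \emph{strongly equivalent} when $P\cup R$ is
equivalent to $Q\cup R$ for all nested programs~$R$.

\medskip\noindent
\emph{Definition of SE-model}\\
An \emph{SE-model} of $P$ is a pair $(X,Y)$ such that $X\subseteq Y$,
$Y\models P$ and $X\models P^Y$.

\medskip
Since $Y\models P$ implies $Y\models P^Y$, to say that $P$ and $Q$ have
the same SE-models is to say that
\begin{equation} \label{eq:se}
\parbox{0.85\textwidth}{$P$ and $Q$ are satisfied by the same sets~$Y$,
and for each such $Y$ the reducts $P^Y$ and $Q^Y$ are satisfied by the
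same proper subsets of~$Y$.}
\end{equation}

\begin{theorem}[\citealp{tur01,tur03}] \label{thm:lp}
For nested programs $P$ and $Q$, strong equivalence holds iff the
SE-models of $P$ and of $Q$ coincide.
\end{theorem}

We need one lemma. For a rule $r$ of the form $F\lar G$, let $\bar r$
consist of the rules
\[
 L;\nf L \lar F \qquad\qquad\text{and}\qquad\qquad L;\nf L;G
\]
for all literals~$L$. The lemma says that $\bar r$ serves as the
negation of~$r$.

\begin{lemma} \label{lem:rule}
A set $Y$ is an answer set for $P\cup\bar r$ iff $Y\models P$ and every
proper subset of $Y$ that satisfies $P^Y$ satisfies~$r^Y$.
\end{lemma}

\begin{proof}
Every $Y$ satisfies $L;\nf L$, so $Y\models\bar r$. Let $X$ be a proper
subset of~$Y$. The formula $(L;\nf L)^Y$ is false in $X$ exactly when
$L\in Y\setminus X$. For such an~$L$, the reducts of the two rules say
that $X\not\models F^Y$ and $X\models G^Y$. For any other~$L$ they hold
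in $X$ trivially. As $Y\setminus X$ is nonempty, $X\models\bar r^{\,Y}$
iff $X\not\models r^Y$. Now apply~(\ref{eq:as}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Right to left: Given~(\ref{eq:se}), the condition in~(\ref{eq:as}) is
unaffected when $Q$ is put in place of~$P$.

Left to right: Let $Y\models P$, and let $r$ be any rule of the nonempty
program $P\cup\{\top\}$. By Lemma~\ref{lem:rule}, $Y$ is an answer set
for $P\cup\bar r$, and hence for $Q\cup\bar r$. By the lemma again,
$Y\models Q$, and every proper subset of $Y$ that satisfies $Q^Y$
satisfies~$r^Y$. Since $r$ was arbitrary, every such subset
satisfies~$P^Y$. Exchanging $P$ and $Q$ gives~(\ref{eq:se}).
\end{proof}

The context $\bar r$ depends on neither $X$ nor~$Y$, and the hypothesis
was applied to no other contexts. So we have proved a little more.

\begin{corollary} \label{cor:rules}
Nested programs $P$ and $Q$ are strongly equivalent iff $P\cup\bar r$ is
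equivalent to $Q\cup\bar r$ for every $r\in P\cup Q\cup\{\top\}$.
\end{corollary}

For example, take $P=\{p;q\}$ and $Q=\{p\lar\nf q,\ q\lar\nf p\}$, and
let $r$ be the rule of~$P$. Apart from tautologies, $\bar r$ consists of
the rules $L;\nf L\lar p;q$. The set $Y=\{p,q\}$ is an answer set for
$P\cup\bar r$. It is not one for $Q\cup\bar r$, because $\emptyset$
satisfies $Q^Y$ but not~$r^Y$.

\section{Weight Constraint Programs} \label{sec:wcp}

We use the version of the language of \citet{ns00} that appears in
\citet{tur03}.

\subsection{Syntax}

A \emph{weight constraint} has the form $l\le S\le u$. The bounds $l$
and $u$ are real numbers or $\pm\infty$, and $S$ is a finite set of
expressions $e=w$, in which the \emph{element}~$e$ is $L$ or $\nf L$ for
a literal~$L$ and the \emph{weight}~$w$ is a nonnegative real number. A
\emph{weight constraint program} is any set of rules
\begin{equation} \label{eq:rule}
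 C_0\lar C_1,\ldots,C_n \qquad (n\ge 0)
\end{equation}
in which each $C_i$ is a weight constraint and $\nf$ does not occur
in~$C_0$.

A literal $L$ abbreviates the constraint $1\le\{L=1\}\le+\infty$. Thus
facts~$L$ and rules $L\lar L'$ between literals belong to both
languages. We call such rules \emph{unary}.

\subsection{Semantics}

Write $v(S,X)$ for the sum of the weights $w$ of those members $e=w$
of~$S$ for which $X\models e$. The constraint $l\le S\le u$ is true in
$X$ when $l\le v(S,X)\le u$. Truth extends to rules and programs as
before.

For a constraint $C$ of the form $l\le S\le u$, let $S^-$ be the part of
$S$ whose elements begin with $\nf$, and let $C^Y$ be the constraint
\[
 l-v(S^-,Y)\ \le\ S\setminus S^-\ \le\ +\infty .
\]
The \emph{reduct} $P^Y$ is formed rule by rule. A rule~(\ref{eq:rule})
contributes nothing if some $C_i$ with $i\ge1$, say $l\le S\le u$, has
$v(S,Y)>u$. Otherwise it contributes $L\lar C_1^Y,\ldots,C_n^Y$ for each
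element $L$ of $C_0$ that belongs to~$Y$. An \emph{answer set} for $P$
is a set $Y$ such that $Y\models P$ and $P^Y$ is false in all proper
subsets of~$Y$.

Statement~(\ref{eq:as}) is again immediate. Moreover $Y\models P^Y$,
because every head in $P^Y$ belongs to~$Y$.

\section{Strong Equivalence of Weight Constraint Programs}
\label{sec:se-wcp}

Define SE-models and strong equivalence as in Section~\ref{sec:se-lp},
with contexts now ranging over weight constraint programs. Having the
same SE-models still amounts to~(\ref{eq:se}).

\begin{theorem}[\citealp{tur03}] \label{thm:wcp}
For weight constraint programs $P$ and $Q$, strong equivalence holds iff
the SE-models of $P$ and of $Q$ coincide.
\end{theorem}

The program $\bar r$ uses disjunction, which is not available here. But
a clause can be negated without it. Fix~$Y$. A \emph{clause} is a pair
$c=(B,H)$ of subsets of~$Y$. A set $X$ \emph{violates} $c$ if
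$B\subseteq X$ and $H\cap X=\emptyset$, and \emph{satisfies} $c$
otherwise. Let
\[
 \bar c \;=\; B\cup\{L\lar L' : L\in Y,\ L'\in H\}.
\]

\begin{lemma} \label{lem:clause}
The set $Y$ is an answer set for $P\cup\bar c$ iff $Y\models P$ and
every proper subset of $Y$ that satisfies $P^Y$ satisfies~$c$.
\end{lemma}

\begin{proof}
The rules of $\bar c$ are unary with heads in~$Y$, so $Y\models\bar c$
and $\bar c^{\,Y}=\bar c$. A proper subset $X$ of $Y$ omits some
$L\in Y$, so it satisfies all the rules $L\lar L'$ of $\bar c$ iff
$H\cap X=\emptyset$. Hence $X\models\bar c$ iff $X$ violates~$c$. Now
apply~(\ref{eq:as}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wcp}]
Right to left: As before, this follows from (\ref{eq:as})
and~(\ref{eq:se}).

Left to right: Let $Y\models P$. Whether a subset of $Y$ satisfies a
given rule of $P^Y$ is a Boolean function of finitely many literals
of~$Y$. Put each of these functions in conjunctive normal form, and let
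$\Gamma$ consist of the resulting clauses together with $(Y,\emptyset)$,
which no proper subset of $Y$ violates. Then $\Gamma$ is nonempty, and
it is satisfied by the same proper subsets of $Y$ as~$P^Y$.

For each $c\in\Gamma$, Lemma~\ref{lem:clause} makes $Y$ an answer set
for $P\cup\bar c$, and hence for $Q\cup\bar c$. So $Y\models Q$, and
every proper subset of $Y$ that satisfies $Q^Y$ satisfies all
of~$\Gamma$, and therefore~$P^Y$. Exchanging $P$ and $Q$
gives~(\ref{eq:se}).
\end{proof}

Lemma~\ref{lem:clause} and this proof hold word for word for nested
programs too. They use only unary contexts, so we also recover the
refinement noted by \citet{lpv01} and \citet{tur03}.

\begin{corollary}
In either language, programs that are equivalent in every context made
of unary rules are strongly equivalent.
\end{corollary}

\section{Refutation and Earlier Proofs} \label{sec:rel}

Theorems~\ref{thm:lp} and~\ref{thm:wcp} are not new, and neither is the
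proof of their easy direction. What has changed is the other direction.

\citet{tur03}, following \citet{lpv01}, supposes that $(X,Y)$ is an
SE-model of $P$ but not of~$Q$. If $Y\not\models Q$, the context is~$Y$.
Otherwise it is
\[
 X\cup\{L\lar L' : L,L'\in Y\setminus X\},
\]
and an argument about a third set $Z\subseteq Y$ shows that $Y$ is
minimal. In each case $Y$ is then tested against both programs, which
makes four verifications in all. This strategy is still in use:
\citet{cckr26} generalize it to higher-order programs.

The proof of Theorem~\ref{thm:lp} above has no counterexample pair, no
cyclic context and no cases. Its one verification,
Lemma~\ref{lem:rule}, is applied to $P$ and to $Q$ alike. It also gives
Corollary~\ref{cor:rules}, with one context for each rule, whereas the
earlier proof calls on one for each pair $(X,Y)$.

For weight constraint programs the saving is smaller. The cases and the
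repeated verifications disappear, but a normal form is used, and the
contexts are of the familiar unary kind. In fact, up to redundant rules,
the two contexts of the earlier proof are the programs $\bar c$ for
$c=(Y,\emptyset)$ and $c=(X,Y\setminus X)$. Its two cases can thus be
seen as two instances of Lemma~\ref{lem:clause}.

The closest precedent for $\bar r$ is in work on first-order formulas.
There \citet{lpv07} build contexts from excluded-middle formulas, taken
alone in one case and as consequents of implications in the other.
\citet{fll11} make a related use of choice formulas, with strong
equivalence defined by replacement of subformulas.\footnote{These two
arguments, and the transformation mentioned next, are described from
memory. No proof in this note depends on them.} The idea of making
excluded middle conditional on the formula under test should be credited
to that work. Those contexts nest one implication inside another, and so
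are not programs of the kinds considered here. The shape of $\bar r$ is
that of the rules by which \citet{cpv05} remove a nested implication,
with the negated copies of $F$ and $G$ left out. The contribution of
this note is the observation that these shorter rules negate $r^Y$
exactly on the proper subsets of~$Y$, and that the whole theorem follows
from this at once.

\end{document}
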